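\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[$C_4$-free subgraphs with large average degree]
{The threshold for $C_4$-free subgraphs with large average degree:
a quartic lower bound and nearly sharp upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(k)$ be the least average degree that forces a $C_4$-free subgraph of average degree at least $k$. We prove that $f(k)=\Omega(k^4)$. This is the first improvement on the lower bound $k^{3-o(1)}$ of Montgomery, Pokrovskiy and Sudakov.

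We also determine, up to a power of $\log k$, the corresponding threshold for graphs of maximum degree at most $\Delta$, for all $k^2\le\Delta\le 2^{2^k}$. It is $k^3\log(1+(\log\Delta)/k)$, and the upper bound holds for all larger $\Delta$ as well. In particular, the threshold for graphs with at most $2^{2^k}$ vertices is $k^{4+o(1)}$. We do not decide whether $f(k)$ is bounded by a polynomial.
\end{abstract}
\maketitle

\section{Introduction}

In 1983, Thomassen~\cite{Thomassen} conjectured that large average degree forces a subgraph in which both the girth and the average degree are large. Odd cycles are easily removed, so the first real obstacle is the $4$-cycle. K\"uhn and Osthus~\cite{KO} overcame it in 2004. They showed that for each $k$ there is a least integer $f(k)$ such that every graph of average degree at least $f(k)$ has a $C_4$-free subgraph of average degree at least $k$. Another proof was given by Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR}.

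The growth of $f$ is poorly understood. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} proved that
\[
k^{3-o(1)}\le f(k)\le k^{O(k^2)},
\]
and asked for the gap to be narrowed, and in particular whether $f$ is polynomial. Du, Gir\~ao, Hunter, McCarty and Scott~\cite{DGHMS} raised the problem again when they proved a quantitative form of McCarty's induced version~\cite{McCarty} of the K\"uhn--Osthus theorem. The induced version concerns $K_{s,s}$-free graphs, and its dependence on $s$ has since been shown to be polynomial~\cite{BBCD,GH,HMST}. We know of no improvement in the literature to either bound on $f(k)$. Our first result raises the lower bound by a factor of $k$.

\begin{theorem}\label{thm:quartic}
There is a constant $c>0$ such that, for every $k\ge2$, some graph of average degree at least $ck^4$ has no $C_4$-free subgraph of average degree at least $k$.
\end{theorem}

Any such graph must be very irregular, since a $d$-regular graph has a $C_4$-free subgraph of average degree $\Omega(\sqrt d)$. It is therefore natural to ask how the threshold depends on the maximum degree. Let $f(k,\Delta)$ be the least integer $d$ such that every graph with maximum degree at most $\Delta$ and average degree at least $d$ has a $C_4$-free subgraph of average degree at least $k$.

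The same question for regular subgraphs is essentially the Erd\H{o}s--Sauer problem. Pyber, R\"odl and Szemer\'edi~\cite{PRS} constructed $n$-vertex graphs of average degree $\Omega(\log\log n)$ with no $3$-regular subgraph. Janzer and Sudakov~\cite{JS} proved that the order $\log\log n$ is correct, and Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} proved that average degree $Cr^2\log\log n$ forces an $r$-regular subgraph. Taking $r$ of order $k^2$, we see that average degree $Ck^4\log\log n$ forces a $C_4$-free subgraph of average degree $k$. The dependence on $r$ in~\cite{CJMM} is optimal, so no better bound can come from passing to a regular subgraph.

Our main theorem shows that the right power of $k$ is the third. It determines $f(k,\Delta)$, up to a power of $\log k$, for all $\Delta$ from $k^2$ to $2^{2^k}$. Put
\[
\varphi(k,\Delta)=k^3\log\Bigl(1+\frac{\log\Delta}{k}\Bigr).
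\]

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that the following hold for all $k\ge2$ and $\Delta\ge k^2$.
\begin{enumerate}[label=(\alph*)]
\item\label{upper} We have $f(k,\Delta)\le C\varphi(k,\Delta)\log^3k$.
\item\label{lower} If $\Delta\le 2^{2^k}$, then $f(k,\Delta)\ge c\varphi(k,\Delta)/\log k$.
\end{enumerate}
\end{theorem}

There is thus a change of behaviour near $\Delta=2^k$. Ignoring powers of $\log k$, the threshold is $k^2\log\Delta$ below this point and $k^3\log\log\Delta$ above it. For large $k$, the graphs in Theorem~\ref{thm:quartic} have at most $2^{2^k}$ vertices. Together with Theorem~\ref{thm:main}\ref{upper}, this gives the following.

\begin{corollary}\label{cor:n}
There is a constant $C$ such that, for $k\ge2$ and $n\ge4$, every $n$-vertex graph of average degree at least $Ck^3\log^3k\cdot\log\log n$ has a $C_4$-free subgraph of average degree at least $k$. Among graphs with at most $2^{2^k}$ vertices, the least average degree forcing such a subgraph is $\Omega(k^4)$ and $O(k^4\log^3k)$.
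\end{corollary}

These results do not settle whether $f(k)$ is polynomial. They do show that an example beating the exponent $4$ would need more than $2^{2^k}$ vertices.

\subsection{Ideas of the proofs}
Both bounds come from one extremal question. Consider a bipartite graph $(A,B,E)$ in which $|A|$ is at least a fixed power of the maximum degree times $|B|$, and in which every $C_4$-free subgraph has average degree $O(k)$. How large can the degrees in $A$ be? A complete bipartite graph allows $k^2$. We show that the answer is $k^{3+o(1)}$.

For the construction we take $k$ rooted trees of depth $k$ and replace each node by $k$ twins. Each vertex of $A$ chooses a random leaf in every tree and is joined to everything on the paths from these leaves to the roots. We then superimpose $k$ such graphs at widely separated scales. This last step follows the method of~\cite{PRS}, which also underlies the lower bound in~\cite{MPS} and a recent construction of Tomon~\cite{Tomon}. The new ingredient is the graph built from trees.

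For the upper bound we show that a tree-like structure is unavoidable. We call two vertices of $B$ close at a given scale if their degrees and their codegree are comparable at that scale. If many neighbourhoods contain $k$ vertices of similar degree, no two of them close, then a greedy selection as in~\cite{KO,MPS} finds the subgraph. Otherwise a typical neighbourhood has a small net at every scale. We link these nets in the manner of Dudley's chaining method~\cite{Dudley}, and find about $k^2$ neighbours that can be located using very little information. Many vertices of $A$ must then share this information, and they span a small dense subgraph.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:prelim} collects some preliminary lemmas. We prove Theorem~\ref{thm:main}\ref{upper} in Section~\ref{sec:upper}, and Theorems~\ref{thm:quartic} and~\ref{thm:main}\ref{lower} in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists some open problems.

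\section{Notation}\label{sec:notation}

Graphs are finite and simple, and subgraphs need not be induced. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, so that its average degree is $2e(G)/|G|$. A bipartite graph with sides $A,B$ and edge set $E$ is written $(A,B,E)$, and $e(X,Y)$ counts the edges between $X\subseteq A$ and $Y\subseteq B$. The neighbourhood of $v$ is $N(v)$. We put $d(v)=|N(v)|$ and $d(u,v)=|N(u)\cap N(v)|$, so that $d(v,v)=d(v)$. Logarithms are to base $2$ unless another base is shown, and $[m]=\{1,\dots,m\}$.

\section{Preliminary lemmas}\label{sec:prelim}

The arguments in this section are standard, and we include them for completeness. We start with a reduction to bipartite graphs that are regular on their larger side.

\begin{lemma}\label{lem:bip}
Let $r$ be a positive integer. Every graph of average degree at least $4r$ has a bipartite subgraph $(A,B,E)$ with $|A|\ge|B|\ge1$ in which every vertex of $A$ has degree exactly $r$.
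\end{lemma}

\begin{proof}
Take a bipartite subgraph with at least half of the edges, and within it a subgraph of minimum degree at least $r$. Let $A$ be the larger side, and delete the surplus edges at each vertex of $A$.
\end{proof}

The next lemma uses a random colouring to copy the structure of a projective plane. We take this idea from Foucaud, Krivelevich and Perarnau~\cite{FKP}.

\begin{lemma}\label{lem:colour}
Let $s,D\ge1$, and let $(A,B,E)$ be a bipartite graph with $E\neq\varnothing$, in which the degrees in $A$ are at most $s$ and the degrees in $B$ are at most $D$. Then it has a $C_4$-free subgraph of average degree at least
\[
\frac{\sqrt{\min\{s,D\}}}{5}\cdot\frac{|E|}{s|A|+D|B|}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $s\le D$. Put $p=s/D$, and choose a prime $q$ with $2\sqrt s\le q\le4\sqrt s$. The projective plane of order $q$ has $M=q^2+q+1\ge4s$ points and equally many lines. Form $A'\subseteq A$ by keeping each vertex with probability $p$. Colour each vertex of $A$ with a uniformly random point, and each vertex of $B$ with a uniformly random line. All these choices are independent.

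Keep an edge $ab$ with $a\in A'$ and $b\in B$ if
\begin{itemize}
\item the colours of $a$ and $b$ are incident;
\item no other neighbour of $a$ has the colour of $b$; and
\item no other neighbour of $b$ in $A'$ has the colour of $a$.
\end{itemize}
A $4$-cycle of kept edges would give two distinct points lying on two distinct lines. So the resulting graph $H$ on $A'\cup B$ is $C_4$-free.

The colours of $a$ and $b$ are incident with probability $(q+1)/M\ge1/(5\sqrt s)$. Given these colours, and given that $a\in A'$, one of the last two conditions fails with probability at most $s/M+pD/M\le1/2$. Hence
\[
\E[e(H)]\ge\frac{p|E|}{10\sqrt s},\qquad
\E[|H|]=p|A|+|B|=\frac ps\,(s|A|+D|B|).
\]
Some outcome has $2e(H)/|H|\ge2\E[e(H)]/\E[|H|]$, and this gives the stated bound.
\end{proof}

This is already enough when the maximum degree is small.

\begin{lemma}\label{lem:small}
There is a constant $C_0$ such that $f(k,\Delta)\le C_0k^2\log\Delta\,(\log\log\Delta)^2$ for all $k\ge2$ and $\Delta\ge4$.
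\end{lemma}

\begin{proof}
Put $m=2\log\Delta$ and $\ell=\log(4m)+1\le5\log\log\Delta$, and let $r=\lceil1800m\ell^2k^2\rceil$. We show that average degree $4r$ suffices. Take $(A,B,E)$ from Lemma~\ref{lem:bip}.

The vertices of $B$ with degree below $r/2$ meet at most half of the $r|A|$ edges. The remaining degrees lie in at most $m$ dyadic ranges. So there are $D\ge r/2$ and a set $B_1\subseteq B$ of vertices with degrees in $[D,2D)$ such that
\[
e_1:=e(A,B_1)\ge r|A|/(2m).
\]
The vertices of $A$ with fewer than $r/(4m)$ neighbours in $B_1$ meet at most half of these $e_1$ edges. For the other vertices of $A$, the number of neighbours in $B_1$ lies in one of at most $\ell$ dyadic ranges. So there are $s\ge r/(4m)$ and a set $A_1\subseteq A$, each of whose vertices has between $s$ and $2s$ neighbours in $B_1$, such that
\[
e_2:=e(A_1,B_1)\ge e_1/(2\ell).
\]
Now $2s|A_1|+2D|B_1|\le2e_2+2e_1\le6\ell e_2$ and $\min\{2s,2D\}\ge r/(2m)$. By Lemma~\ref{lem:colour}, the graph between $A_1$ and $B_1$ has a $C_4$-free subgraph of average degree at least $\sqrt{r/(2m)}/(30\ell)\ge k$.
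\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Since $f(k,\Delta)$ is non-decreasing in $k$, it is enough to prove Theorem~\ref{thm:main}\ref{upper} for $k$ larger than an absolute constant. We assume this throughout the section. Put
\[
s=\lceil k^2\log^2k\rceil,\qquad g=\lceil5000k\log k\rceil,\qquad r=sg.
\]
Then $r=O(k^3\log^3k)$ and $r\le k^4$. We first treat graphs whose imbalance is a fixed power of their maximum degree, and then reduce the general case to this one.

\subsection{The model case}

\begin{proposition}\label{prop:model}
Let $\Delta\ge2^k$, and let $\Gamma=(A,B,E)$ be a bipartite graph with $|A|\ge\Delta^{1/4}|B|>0$. Suppose that every vertex of $A$ has degree $r$ and every vertex of $B$ has degree at most $\Delta$. Then $\Gamma$ has a $C_4$-free subgraph of average degree at least $k$.
\end{proposition}

\begin{proof}
Suppose not. We may assume that $B$ has no isolated vertices. Put $\lambda=\log\Delta\ge k$ and $w_0=\lceil10\log k\rceil$, so that
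\[
r^2\le k^{10}\le2^{w_0}\le2k^{10}.
\]
A \emph{scale} is a number of the form $2^jw_0$, with $j\ge0$ an integer, that is at most $\lambda/1000$. Let $w^*$ be the largest scale, so that $\lambda/2000<w^*\le\lambda/1000$. Sums over $w$ below range over all scales.

For a scale $w$ and an integer $i\ge0$, let
\[
B_{w,i}=\{b\in B:2^{iw}\le d(b)<2^{(i+1)w}\}.
\]
For each $w$, at most $\lambda/w+1\le2\lambda/w$ of these sets are non-empty. We say that $b,b'\in B$ are \emph{$w$-close} if they lie in the same set $B_{w,i}$ and $d(b,b')>2^{(i-1)w}$. This relation is symmetric and reflexive. Since $\sum_{b'\in B}d(b,b')=rd(b)$,
\begin{equation}\label{eq:ball}
\text{each vertex of $B$ is $w$-close to at most $r2^{2w}$ vertices.}
\end{equation}

Let $A_{w,i}$ be the set of $a\in A$ that have $k$ neighbours in $B_{w,i}$, no two of which are $w$-close. We say that $a\in A$ is \emph{clustered} if it belongs to none of the sets $A_{w,i}$.

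\begin{claim}\label{cl:clustered}
At least half of the vertices of $A$ are clustered.
\end{claim}

\begin{proof}
Fix $w$ and $i$ with $A_{w,i}\ne\varnothing$, and put $K=2^{(i-1)w}$. For each $a\in A_{w,i}$, choose a set $T_a$ of $k$ neighbours as in the definition. Any two vertices of $T_a$ have at most $K$ common neighbours; in particular $K\ge1$. So there are at most $\binom k2(K-1)$ vertices $a'\neq a$ with $|T_a\cap T_{a'}|\ge2$. We can therefore greedily choose $A'\subseteq A_{w,i}$ with $|A'|\ge|A_{w,i}|/(k^2K)$ such that the sets $T_a$, for $a\in A'$, pairwise share at most one vertex.

Joining each $a\in A'$ to $T_a$ gives a $C_4$-free subgraph on $A'\cup B_{w,i}$ with $k|A'|$ edges. Its average degree is less than $k$, so $|A'|<|B_{w,i}|$. It follows that
\[
|A_{w,i}|\le k^22^{(i-1)w}|B_{w,i}|\le k^22^{-w}\sum_{b\in B_{w,i}}d(b).
\]
Summing over $i$ and then over $w$, we find that at most $2k^2r2^{-w_0}|A|\le|A|/2$ vertices of $A$ are not clustered.
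\end{proof}

A \emph{signature} is a sequence $(Z_w)$ of non-empty subsets of $B$, indexed by the scales, such that
\begin{enumerate}[label=(\roman*)]
\item $|Z_{w^*}|=1$, and $|Z_w|\le r$ for every $w$;
\item for $w<w^*$, every vertex of $Z_w$ is $2w$-close to a vertex of $Z_{2w}$; and
\item $\sum_ww|Z_w|\le\lambda/125$.
\end{enumerate}
The \emph{range} of this signature is the set of vertices that are $w_0$-close to a vertex of $Z_{w_0}$. By~\eqref{eq:ball}, a range has at most $r^22^{2w_0}\le k^{30}$ vertices.

\begin{claim}\label{cl:chain}
Every clustered vertex has at least $s$ neighbours in the range of some signature.
\end{claim}

\begin{proof}
Let $a$ be clustered. For each scale $w$, let $X_w$ be a maximal subset of $N(a)$ in which no two distinct vertices are $w$-close. Then $X_w$ has fewer than $k$ vertices in each $B_{w,i}$, and so
\[
|X_w|\le\min\{r,\,2k\lambda/w\}.
\]
The scales $w\le\lambda/r$ have sum at most $2\lambda/r$, and there are at most $\log r$ other scales. Therefore
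\begin{equation}\label{eq:nets}
\sum_ww|X_w|\le2\lambda+2k\lambda\log r\le10k\lambda\log k\le\frac{g\lambda}{500}.
\end{equation}

By maximality, there is a map $\rho_w:N(a)\to X_w$ such that $\rho_w(b)$ is $w$-close to $b$ for every $b\in N(a)$. Define $\pi_w:N(a)\to X_w$ recursively by $\pi_{w_0}=\rho_{w_0}$ and $\pi_{2w}=\rho_{2w}\circ\pi_w$. Fix a linear order on $B$, and order $N(a)$ lexicographically by
\[
\bigl(\pi_{w^*}(b),\pi_{w^*/2}(b),\dots,\pi_{w_0}(b)\bigr),
\]
breaking ties arbitrarily. Since $\pi_w(b)$ determines $\pi_{w'}(b)$ for all $w'\ge w$, every fibre of every $\pi_w$ is an interval in this order.

Cut $N(a)$ into $g$ consecutive intervals $I_1,\dots,I_g$, each of size $s$. Each cut splits at most one fibre of $\pi_w$, so $\sum_j|\pi_w(I_j)|\le|X_w|+g$. Using~\eqref{eq:nets} and $\sum_ww\le2w^*\le\lambda/500$, we obtain
\[
\sum_{j=1}^g\sum_ww|\pi_w(I_j)|\le\frac{g\lambda}{250}.
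\]
The map $\pi_{w^*}$ has at most $|X_{w^*}|\le4000k\le g/2$ fibres, so it is constant on at least $g/2$ of the intervals. One of these intervals, say $I$, satisfies $\sum_ww|\pi_w(I)|\le\lambda/125$. The sets $Z_w=\pi_w(I)$ then form a signature whose range contains $I$.
\end{proof}

\begin{claim}\label{cl:count}
There are at most $\Delta^{1/20}|B|$ signatures.
\end{claim}

\begin{proof}
Fix the sizes $m_w=|Z_w|\ge1$, and put $M=\sum_wwm_w\le\lambda/125$. There are $|B|$ choices for $Z_{w^*}$. Once $Z_{2w}$ is chosen, conditions (i) and (ii) together with~\eqref{eq:ball} confine $Z_w$ to a set of at most $r^22^{4w}\le2^{5w}$ vertices. So the number of signatures with these sizes is at most
\[
|B|\,2^{5M}\le|B|\,2^{6\lambda/125}\,2^{-M}\le\Delta^{1/20}|B|\prod_w2^{-wm_w}.
\]
The claim follows on summing over the sizes, because $\sum_{m\ge1}2^{-wm}\le1$ for each $w$.
\end{proof}

By the three claims, there is a signature whose range $B'$ contains at least $s$ neighbours of each of at least
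\[
\frac{|A|/2}{\Delta^{1/20}|B|}\ge\frac{\Delta^{1/5}}2\ge k^{30}\ge|B'|
\]
vertices of $A$. Choose exactly $|B'|$ of these vertices. Together with $B'$, they span a graph of average degree at least $s$ and maximum degree at most $k^{30}$. Since $k$ is large, Lemma~\ref{lem:small} gives $f(k,k^{30})\le s$. So this graph has a $C_4$-free subgraph of average degree at least $k$, a contradiction.
\end{proof}

\subsection{General graphs}

We now split the degrees into ranges of the form $(D,D^2]$. A similar decomposition is used in~\cite{JS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{upper}]
Suppose first that $\Delta\le2^k$. Since $\log(1+x)\ge x$ for $0\le x\le1$, we have $\varphi(k,\Delta)\ge k^2\log\Delta$. Also $\log\log\Delta\le\log k$, so the bound follows from Lemma~\ref{lem:small}.

Now let $\Delta>2^k$. Put $L=\lceil\log((\log\Delta)/k)\rceil\ge1$ and $R=4Lr$. As $k^3L\le2\varphi(k,\Delta)$, it suffices to prove that $f(k,\Delta)\le4R$. Take a graph with maximum degree at most $\Delta$ and average degree at least $4R$. By Lemma~\ref{lem:bip}, it has a subgraph $(A,B,E)$ with $|A|\ge|B|$ in which every vertex of $A$ has degree $R$.

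Let $D_0=\max\{2^k,R^4\}$, and let $D_j=D_{j-1}^2$ for $j\in[L]$. Then $D_L\ge\Delta$. Let $B_0$ consist of the vertices of $B$ with degree at most $D_0$. For $j\in[L]$, let $B_j$ consist of those with degree in $(D_{j-1},D_j]$.

\medskip
\noindent\textbf{Case 1:} $e(A,B_0)\ge R|A|/2$.
The graph on $A\cup B_0$ has average degree at least $R/2$ and maximum degree at most $D_0$. We check that
\[
R/2\ge C_0k^2\log D_0\,(\log\log D_0)^2.
\]
If $D_0=2^k$, the right-hand side is $C_0k^3\log^2k\le r$. If $D_0=R^4$, then $k\le4\log R$, so $R$ is large and the right-hand side is at most a fixed power of $\log R$. In both cases the inequality holds, and Lemma~\ref{lem:small} provides the subgraph.

\medskip
\noindent\textbf{Case 2:} $e(A,B_0)<R|A|/2$.
Some $j\in[L]$ has $e(A,B_j)\ge R|A|/(2L)=2r|A|$. Let $A_1$ be the set of vertices of $A$ with at least $r$ neighbours in $B_j$. These vertices meet at least half of the edges between $A$ and $B_j$, so $R|A_1|\ge D_{j-1}|B_j|/2$. Since $D_{j-1}^{1/2}\ge R^2\ge2R$, this gives
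\[
|A_1|\ge D_{j-1}^{1/2}|B_j|=D_j^{1/4}|B_j|.
\]
Keep exactly $r$ edges from each vertex of $A_1$ to $B_j$, and apply Proposition~\ref{prop:model} with $D_j$ in place of $\Delta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We shall repeatedly use the following observation. Let $H$ be a $C_4$-free graph. If $a$ is a vertex of $H$ and $U$ is a set of vertices, then
\begin{equation}\label{eq:pairs}
|N_H(a)\cap U|\le1+\binom{|N_H(a)\cap U|}{2}.
\end{equation}
When we sum this over $a$, each pair of vertices in $U$ is counted at most once on the right.

\subsection{A very unbalanced example}

\begin{lemma}\label{lem:trees}
Let $k,h,q$ be integers with $k\ge2$, $1\le h\le k$ and $q\ge2k^4$. There is a bipartite graph $T(k,h,q)=(A,B,E)$ such that
\begin{enumerate}[label=(\roman*)]
\item $|A|=q^{8h}$ and $|B|\le|A|^{1/4}$;
\item every vertex of $A$ has degree $k^2h$; and
\item every $C_4$-free subgraph $H$ satisfies $e(H)\le32k|H|$.
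\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{node} is a pair $(t,\sigma)$, where $t\in[k]$ and $\sigma\in[q]^j$ for some $j\in[h]$. We call $t$ its \emph{tree} and $j$ its \emph{depth}. There are at most $2kq^h$ nodes. Let $B$ consist of $k$ vertices for each node. We call these vertices \emph{twins}, and give them the tree and depth of their node. Then $|B|\le2k^2q^h\le q^{2h}$.

Let $A$ be a set of size $q^{8h}$. For each $a\in A$ and $t\in[k]$, independently choose a uniformly random string $x_t(a)\in[q]^h$. We say that $a$ \emph{visits} the node $(t,\sigma)$ if $\sigma$ is a prefix of $x_t(a)$. Join $a$ to all the vertices of all the nodes that it visits. Then (i) and (ii) hold.

For a positive integer $v$, let $\lambda(v)$ be the least integer $\lambda$ with $q^\lambda\ge v$.

\begin{claim}\label{cl:deep}
With positive probability, the following holds for every $v\ge1$. If $A'\subseteq A$ and $S$ is a set of nodes, with $|A'|\le v$ and $|S|\le v$, then there are at most $26kv$ pairs $(a,\nu)\in A'\times S$ such that $a$ visits $\nu$ and $\nu$ has depth at least $\lambda(v)+2$.
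\end{claim}

\begin{proof}
Fix $v$, $A'$ and $S$, and write $\lambda=\lambda(v)$. For $a\in A'$ and $t\in[k]$, let $Y_{a,t}$ count the nodes of $S$ that lie in tree $t$, have depth at least $\lambda+2$, and are visited by $a$. If $Y_{a,t}\ge y\ge1$, then one of these nodes has depth at least $\lambda+1+y$. Hence
\[
\P(Y_{a,t}\ge y)\le\sum_{j\ge\lambda+1+y}vq^{-j}\le q^{-y}.
\]
It follows that $\E[q^{Y_{a,t}/2}]\le1+\sum_{y\ge1}q^{-y/2}\le2$. There are at most $kv$ variables $Y_{a,t}$ and they are independent, so Markov's inequality gives
\[
\P\Bigl(\sum_{a,t}Y_{a,t}\ge26kv\Bigr)\le2^{kv}q^{-13kv}.
\]
There are at most $(q^{8h}+1)^v\le q^{9kv}$ choices for $A'$, and at most $(2kq^h+1)^v\le q^{2kv}$ choices for $S$. So the probability that the statement fails is at most $\sum_{v\ge1}(2/q^2)^{kv}<1$.
\end{proof}

Fix strings as in Claim~\ref{cl:deep}, and let $H$ be a $C_4$-free subgraph with $v\ge1$ vertices. Put $\lambda=\lambda(v)$, so that $q^{\lambda-1}<v$. Call a node, and each of its vertices, \emph{shallow} if its depth is at most $\lambda-2$, and \emph{deep} otherwise.

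We first count the edges of $H$ at shallow vertices. There are at most $2k^2q^{\lambda-2}\le2k^2v/q$ shallow vertices. If two vertices in the same tree have a common neighbour, then the string of one is a prefix of the string of the other, possibly equal to it. So at most
\[
(2k^2v/q)\cdot kh\le v
\]
pairs of shallow vertices lie in the same tree and have a common neighbour. Apply~\eqref{eq:pairs} to each $a\in V(H)\cap A$ and each tree, with $U$ the set of shallow vertices in that tree. This shows that at most $kv+v$ edges of $H$ meet shallow vertices.

Now consider the pairs $(a,\nu)$ such that $\nu$ is a deep node and $H$ has an edge from $a$ to a vertex of $\nu$. At most $3kv$ of these have $\nu$ of depth $\lambda-1$, $\lambda$ or $\lambda+1$. At most $26kv$ have $\nu$ of greater depth, by Claim~\ref{cl:deep} applied to $V(H)\cap A$ and the set of nodes with a vertex in $H$. For each such pair, apply~\eqref{eq:pairs} with $U$ the set of vertices of $\nu$. Since $H$ contains at most $kv/2$ pairs of twins, at most $29kv+kv/2$ edges of $H$ meet deep vertices. Altogether $e(H)\le32kv$, which proves (iii).
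\end{proof}

\subsection{Superimposing several scales}

We next place copies of this example on the blocks of several random partitions of one set. A given $C_4$-free subgraph will be unable to make substantial use of more than one of the partitions. The coarse partitions offer too few pairs of vertices in $B$, and the fine ones separate almost all of its vertices in $A$.

\begin{proposition}\label{prop:scales}
Let $k\ge2$, let $h,L\in[k]$, and put $q=2k^4$ and $n=q^{8h\cdot6^{L-1}}$. There is a bipartite graph with at most $2n$ vertices, maximum degree at most $n$ and average degree at least $k^2hL$, in which every $C_4$-free subgraph has average degree at most $324k$.
\end{proposition}

\begin{proof}
For $i\in[L]$, put $q_i=q^{6^{i-1}}$ and $D_i=q_i^{8h}$. Thus $D_{i+1}=D_i^6$ and $D_L=n$. Let $A$ be a set of size $n$. Independently for each $i\in[L]$, choose a uniformly random partition $\mathcal P_i$ of $A$ into blocks of size $D_i$. For $A'\subseteq A$, let $\beta_i(A')$ be the number of blocks of $\mathcal P_i$ that meet $A'$.

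\begin{claim}\label{cl:expand}
With positive probability, for every $m\in[L]$ and every $A'\subseteq A$ with $|A'|\le nD_m^{-3}$, we have
\[
\sum_{i\le m}\bigl(|A'|-\beta_i(A')\bigr)\le2|A'|.
\]
\end{claim}

\begin{proof}
Fix $m$ and $A'$, with $N=|A'|\ge1$. For each $i\le m$ in turn, reveal the blocks of $\mathcal P_i$ containing the vertices of $A'$, one vertex at a time. The sum in the claim counts the steps at which the new vertex lands in a block that is already occupied. Whatever has happened before, a step for $\mathcal P_i$ has this outcome with probability at most $ND_i/(n-N)\le2ND_i/n$. Summed over all steps, these bounds total at most $\mu=4N^2D_m/n$. So the probability of at least $2N$ such steps is at most
\[
\frac{\mu^{2N}}{(2N)!}\le\Bigl(\frac{2eND_m}{n}\Bigr)^{2N}.
\]
There are at most $(en/N)^N$ sets of size $N$. Thus the probability that the claim fails is at most
\[
\sum_{m\in[L]}\ \sum_{1\le N\le nD_m^{-3}}\Bigl(\frac{4e^3ND_m^2}{n}\Bigr)^N
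\le\sum_{m\in[L]}\sum_{N\ge1}\Bigl(\frac{81}{D_m}\Bigr)^N<1.\qedhere
\]
\end{proof}

Fix partitions as in Claim~\ref{cl:expand}. For each $i\in[L]$ and each block $P\in\mathcal P_i$, add a copy of $T(k,h,q_i)$ whose larger side is $P$ and whose smaller side is a new set $B_{i,P}$. Write $B_i=\bigcup_{P\in\mathcal P_i}B_{i,P}$, and call the resulting graph $G$. Every vertex of $A$ has degree $k^2hL\le n$, and every other vertex has degree at most $n$. Moreover $\sum_i|B_i|\le\sum_inD_i^{-3/4}\le n$. So $G$ has at most $2n$ vertices and average degree at least $k^2hL$.

Let $H$ be a $C_4$-free subgraph of $G$. Put $A'=V(H)\cap A$ and $N=|A'|$. Let $v_i=|V(H)\cap B_i|$, and let $e_i$ be the number of edges of $H$ that meet $B_i$. The indices $i$ with $N<nD_i^{-1/2}$ form an initial segment $\{1,\dots,i_0\}$ of $[L]$, where possibly $i_0=0$.

Suppose that $i>i_0$. The number of pairs of vertices lying in a common set $B_{i,P}$ is at most $(n/D_i)D_i^{1/2}\le N$. The neighbours in $B_i$ of any $a\in A$ lie in a single set $B_{i,P}$, so~\eqref{eq:pairs} gives
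\[
e_i\le2N.
\]

Suppose that $i=i_0\geq 1$. Applying Lemma~\ref{lem:trees}(iii) on each block of $\mathcal P_i$ gives
\[
e_i\le32k(N+v_i).
\]

Finally, suppose that $i<i_0$. A block $P\in\mathcal P_i$ with $|P\cap A'|\le1$ contributes at most $|V(H)\cap B_{i,P}|$ to $e_i$. The other blocks together contain at most $2(N-\beta_i(A'))$ vertices of $A'$. Applying Lemma~\ref{lem:trees}(iii) on each of them gives
\[
e_i\le32k\bigl(2(N-\beta_i(A'))+v_i\bigr).
\]
If this last case occurs, then $N<nD_{i_0}^{-1/2}=nD_{i_0-1}^{-3}$. So Claim~\ref{cl:expand} shows that $\sum_{i<i_0}(N-\beta_i(A'))\le2N$.

Adding up the three estimates, and using $L\le k$, we conclude that
\[
e(H)\le2LN+32k\Bigl(5N+\sum_iv_i\Bigr)\le162k|H|.\qedhere
\]
\end{proof}

It remains to choose the parameters. For bounded $k$ both lower bounds follow by decreasing $c$, so we assume that $k$ is large. Put $\kappa=\lfloor k/400\rfloor$ and $q=2\kappa^4$. We apply Proposition~\ref{prop:scales} with $\kappa$ in place of $k$. Since $324\kappa<k$, the resulting graphs have no $C_4$-free subgraph of average degree at least $k$.

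\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Take $h=L=\kappa$. The graph has average degree at least $\kappa^4=\Omega(k^4)$. We also note that it has at most $2q^{8\kappa\cdot6^{\kappa-1}}\le2^{2^k}$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{lower}]
Let $x=(\log\Delta)/(8\log q)$. Then
\begin{equation}\label{eq:phi}
\varphi(k,\Delta)\le2k^2\log\Delta=O(k^2x\log k).
\end{equation}

Suppose first that $x<1$. A $C_4$-free graph with $v$ vertices and average degree at least $k$ satisfies $v\binom k2\le\binom v2$, and so $v>k^2-k$. Hence the complete bipartite graph with $\binom k2\le\Delta$ vertices on each side shows that $f(k,\Delta)>\binom k2$. By~\eqref{eq:phi}, this is enough.

Now suppose that $x\ge1$, and take
\[
h=\min\{\kappa,\lfloor x\rfloor\},\qquad
L=\min\{\kappa,\,1+\lfloor\log_6(x/h)\rfloor\}.
\]
Then $h6^{L-1}\le x$, so the graph from Proposition~\ref{prop:scales} has maximum degree at most $\Delta$. Therefore $f(k,\Delta)>\kappa^2hL$.

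If $h<\kappa$, then $h\ge x/2$, and the bound follows from~\eqref{eq:phi}. So we may assume that $h=\kappa$, and it suffices to show that
\[
\log\bigl(1+(\log\Delta)/k\bigr)=O(L\log k).
\]
If $L=\kappa$, this holds because $\log\Delta\le2^k$. If $L<\kappa$, then $x<6^L\kappa$, so $(\log\Delta)/k\le8\cdot6^L\log q$, and again it holds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{itemize}
\item The main question left open is whether $f(k)$ is polynomial. By Theorem~\ref{thm:main}\ref{upper}, a graph showing that $f(k)\ge k^{\alpha}$ for some $\alpha>4$ must have maximum degree $\Delta$ with $\log\log\Delta\ge k^{\alpha-3-o(1)}$. The first case to understand is whether $f(k,\Delta)$ continues to grow like $k^3\log\log\Delta$ once $\log\log\Delta$ exceeds $k^{1+\varepsilon}$.

\item Our construction cannot be improved by a power of $k$ by changing its building block. Proposition~\ref{prop:model} and Lemma~\ref{lem:small} show that, for $h=k$, the degree $k^3$ in Lemma~\ref{lem:trees} is optimal up to a factor of $O(\log^3k)$. The number of scales cannot be increased much either. With $L$ scales, a subgraph can keep one edge per scale at each vertex of $A$, which is the reason for the term $2LN$ in the proof of Proposition~\ref{prop:scales}. A better example would apparently need to force $4$-cycles between vertices whose degrees lie at very different scales.

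\item We have not tried to optimise the powers of $\log k$ in Theorem~\ref{thm:main}. It would be interesting to know whether the logarithm lost in~\eqref{eq:nets} is necessary, and whether $f(k,2^{2^k})=\Theta(k^4)$.
\end{itemize}

\end{document}
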